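\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Db}{\Delta_{\rm b}}
\begin{document}

\title{Residual correlations and the chaos boundary layer of pinned interfaces, without the loop expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two copies of an elastic interface are pinned by Gaussian potentials with mutual correlation $\rho=1-\delta^2$. For random field disorder, one loop functional renormalization predicts that their centers of mass keep a finite correlation $F(\rho)$, with $1-F\sim\delta/\sqrt{\ln(1/\delta)}$. We prove for $d=1,2,3$, uniformly in the infrared cutoff, that $F'(\rho)$ lies between two multiples of $(1-\rho)^{-1/2}$. Residual correlations thus exist for every $\rho>0$, but the singularity is linear in $\delta$, with no logarithm. In $d=2,3$ they vanish at any fixed distance when the cutoff is removed. We also obtain the chaos boundary layer exactly, in any $d$ and for periodic, random bond and random field disorder, from the shocks of a single copy. For random bonds, single copy scaling is shown to confine the decorrelation exponent between $\frac{1-\rho}{1+\rho}(5\zeta-\epsilon)$ and $5\zeta-\epsilon$.
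\end{abstract}

\maketitle

A glass is called chaotic when a weak change of its disorder rearranges the ground state at large scales \cite{droplets}. For elastic interfaces this was first studied by scaling arguments and on directed polymers \cite{early}. Le Doussal \cite{pld} then applied the functional renormalization group (FRG), to one loop in $\epsilon=4-d$, to two copies in correlated potentials. He found that mutual correlations decay, relative to those of one copy, with an exponent $\mu$. For random bond (RB) disorder $\mu=5\zeta-\epsilon$, where $\zeta$ is the roughness exponent. For periodic disorder $\mu=\eta-\epsilon$, where $\eta$ is the exponent of translational order. For random field (RF) disorder he found instead a finite residual correlation $F$, with $1-F\sim\delta/\sqrt{\ln(1/\delta)}$ for a perturbation of strength $\delta$. He left open the nature of the boundary layer in which the mutual correlator rounds the FRG cusp.

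Ground state computations later gave values of $F$ near the one loop curve \cite{mlw}. The boundary layer was examined at one loop and positive temperature, where logarithms appeared again \cite{duemmer}. Rigorous work controls the roughness of one interface \cite{dehp,dep}, and establishes chaos for short range disorder, mostly in polymer models \cite{chatterjee,lpp}. We know of no proof of residual correlations in $d\ge1$, and of no calculation of $F$ beyond one loop.

Here we replace the loop expansion by two exact identities. They give a proof of residual correlations in all three physical dimensions, and the true order of $1-F$, which differs from the one loop prediction. They also solve the boundary layer.

The interface is a real field $u_x$ on a periodic lattice of $n=L^d$ sites, at zero temperature. It lies in a harmonic well of curvature $m^2\le1$ centered on a profile $s_x$:
\begin{equation}
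H[u;s]=\tfrac12\langle u-s,K(u-s)\rangle+\sum_xV_x(u_x).
\end{equation}
Here $K=-\nabla^2+m^2$, and we set $G=K^{-1}$. The ground state and its energy are $u[s]$ and $\hat V[s]$, written $u(w)$ and $\hat V(w)$ for a flat well $s=w$. The forces $V'_x(v)$ are independent, centered, stationary Gaussian processes with a smooth covariance $\Db$. Let $\omega_x(v)$ be unit white noise, and let $b\ge0$ be smooth, even and compactly supported, with $\int b=1$ (a choice of units). RF disorder is $V'_x=b*\omega_x$ and RB disorder is $V_x=b*\omega_x$. In the periodic case $\Db$ has period one and zero mean.

The two copies feel $V_1$ and $V_2=\rho V_1+\sqrt{1-\rho^2}\,\tilde V$, where $\tilde V$ is an independent sample and $\rho=1-\delta^2\in[0,1]$. Write $\E$ for the disorder average and $U=\sum_xu_x$. The renormalized mutual correlator is \cite{mlw,pld2}
\begin{equation}
\Delta_\rho(w)=m^4n^{-1}\,\E\big[(U_1(w)-nw)\,U_2(0)\big].
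\end{equation}
Thus $\Delta_1$ is the usual FRG function, and $F(\rho)=\Delta_\rho(0)/\Delta_1(0)$ is the center of mass ratio $C_{12}(q=0)/C_{11}(q=0)$ of Ref.~\cite{pld}.

Our main result concerns RF disorder in $d=1,2,3$. Put $\xi=m^{-\epsilon/3}$. {\it There are $c,C,m_0>0$, depending only on $d$ and $b$, such that for all $m\le m_0$, $L\ge1/m$ and $0\le\rho<1$,}
\begin{equation}
\frac{c}{\xi\sqrt{1-\rho}}\le\partial_\rho\Delta_\rho(0)\le\frac{C}{\xi\sqrt{1-\rho}}.
\label{main}
\end{equation}
Integrating over $\rho$ gives, with new constants,
\begin{equation}
c\rho\le F\le C\rho,\qquad c\,\delta\le1-F\le C\delta .
\label{mainF}
\end{equation}

Our second result holds in any $d$ and for all three classes. As $w$ increases, the ground state jumps at shocks from $u^-$ to $u^+\ge u^-$. To each shock attach
\begin{equation*}
S=\sum_x(u^+_x-u^-_x),\quad
A=\sum_x\iint_{[u^-_x,u^+_x]^2}\!\!\Db(v-v').
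\end{equation*}
So $A$ is the variance of the energy difference of the two states in an independent potential. Let ${\cal S}[\cdot]$ be the mean sum over the shocks in $0\le w\le1$, divided by $n$, and let $g$ be a standard Gaussian variable. {\it At fixed $m$ and $L$, for every real $y$,}
\begin{equation}
\lim_{\delta\to0}\frac{\Delta_1(0)-\Delta_\rho(\delta y)}{\delta}
=\frac{m^4}{2}{\cal S}\Big[S^2\,\E_g\Big|y+\frac{\sqrt{2A}}{m^2S}\,g\Big|\Big].
\label{cbl}
\end{equation}

We use three standard tools. The first is the statistical tilt symmetry (STS) \cite{sts}: translating each $V_x$ by a fixed $s_x$ preserves the law of its increments. Hence $u[s]-s$ has the law of $u[0]$, which is symmetric, and $\E(\hat V[s]-\hat V[0])=0$. The ground state has all moments. For fixed $s$ it is almost surely unique, by STS and because $\hat V[s]-\frac12\langle s,Ks\rangle$ is concave, hence differentiable almost everywhere.

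The second is no-passing \cite{middleton}. Let $u$ and $\tilde u$ be ground states for $(V,s)$ and $(\tilde V,\tilde s)$, and let ${\cal D}=\{(y,v):\tilde u_y<v<u_y\}$. Replacing them by $\min(u,\tilde u)$ and $\max(u,\tilde u)$ does not raise the sum of the two forms $\langle u,Ku\rangle$. Minimality then gives
\begin{equation}
\int_{\cal D}\big[(K\tilde s-Ks)_y-\tilde V'_y(v)+V'_y(v)\big]\le0 ,
\label{nopass}
\end{equation}
where $\int_{\cal D}$ sums over $y$ and integrates over $v$. So $u$ increases with $Ks$ and decreases with $V'$. Fix a site $x$, and let the {\it threshold} $W(v)$ be the value of $w$ at which $u_x(w)$ crosses the height $v$. By STS, $W(v)-v$ is stationary, jointly for the two copies, and has the law of $-u_x(0)$.

The third is the Hermite expansion $\Phi=\sum_j\Phi^{(j)}$ of a function of the disorder \cite{janson}. It gives $\E\Phi_1\Phi_2=\sum_j\rho^j\,\E(\Phi^{(j)})^2$. We also use Nelson's inequality $\E\Phi_1\Phi_2\le\|\Phi\|^2_{1+\rho}$. For scalar random variables $\|\cdot\|_p$ is the $L^p$ norm over disorder.

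We now derive the two identities. For a test function $\chi$ let $\Phi=\int\chi(w)\,d\hat V(w)$. Since $\hat V'=m^2(nw-U)$, covariances of such variables are those of the kernel $n\Delta_\rho(w-w')$. The derivative of $\hat V(w)$ with respect to $V'_x(v)$ is a unit step at $w=W(v)$, up to a constant. Hence $\delta\Phi/\delta V'_x(v)=\chi(W(v))$. For two test functions, Gaussian interpolation \cite{chatterjee} gives
\begin{equation*}
\partial_\rho\E\Phi_1\tilde\Phi_2=n\iint\Db(v-v')\,\E\big[\chi(W_1(v))\tilde\chi(W_2(v'))\big].
\end{equation*}
Using STS to integrate over $v'$, we get the first identity:
\begin{align}
&\Delta_\rho(w)=\int_0^\rho p_r(w)\,dr,\label{flow}\\
&p_r(w)\,dw=\int dz\,\Db(z)\,\Prob\big[W_1(z)-W_2(0)\in dw\big].\nonumber
\end{align}
In $p_r$ the copies have correlation $r$. By the Hermite expansion, $\Delta_\rho$ is a power series in $\rho$ whose coefficients are positive definite functions of $w$. So for $r<1$ the density $p_r$ is continuous and largest at $w=0$. For RF disorder it is a probability density.

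For a fixed height $v$, Gaussian integration by parts reads $\E[\Phi V'_y(v)]=\E\nabla_{y,v}\Phi$, where $\nabla_{y,v}$ differentiates along the covariance of $V'_y(v)$. The second identity says that $v$ may be replaced by the ground state height:
\begin{equation}
\E\big[\Phi\,V'_y(u_y[s])\big]=\E\big[\nabla_{y,v}\Phi\,|_{v=u_y[s]}\big].
\label{ward}
\end{equation}
To prove it, replace the ground state by the Gibbs average at temperature $T$, keeping $\Phi$ fixed. Differentiating the Gibbs weight produces the extra term $-T^{-1}\E[\Phi\langle\Gamma(u_y-u'_y)\rangle_T]$. Here $u,u'$ are two thermal replicas and $\Gamma(z)=\int_0^z\Db$. This term vanishes because $\Gamma$ is odd, and $T\to0$ gives (\ref{ward}).

For $Z=\hat V[s]-\hat V[0]$ one has $\partial_{s_y}Z=V'_y(u_y[s])$. So for any polynomial $\Psi$,
\begin{equation}
\E\big[\Psi(Z)\,\partial_{s_y}Z\big]=\E\big[\Psi'(Z)\,\Gamma(u_y[s]-u_y[0])\big].
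\label{ward2}
\end{equation}
For linear $\Phi$, (\ref{ward}) shows that the first Hermite component of $V'_y(u_y)$ is $V'_y(v)$ averaged over the law of $u_y$. These components are independent for different $y$, and $u[0]=-GV'(u)$. The mutual structure factor therefore obeys
\begin{equation}
C_{12}(q)\ge\frac{\rho\,\Delta^{(1)}}{K(q)^2},\quad
\Delta^{(1)}=\int\frac{dk}{2\pi}\hat\Delta_{\rm b}(k)\,|\E e^{iku_x}|^2,
\label{first}
\end{equation}
with equality to first order in $\rho$. We now take the three classes in turn.

{\it 1- Periodic disorder}: Here $\Delta^{(1)}$ is a sum over harmonics. Assume the usual single copy scaling: $\Delta_1(0)\sim m^\epsilon$, and the dominant harmonic obeys $|\E e^{2\pi iu_x}|^2\sim m^\eta$. Then (\ref{first}) shows that the term of $F$ linear in $\rho$ decays as $m^{\eta-\epsilon}$. The one loop relation $\mu=\eta-\epsilon$ is thus exact for that term, and is an upper bound on $\mu$ at every $\rho>0$.

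{\it 2- Random bond disorder}: Let $R_\rho(w)$ be the covariance of $\hat V_1(w)$ and $\hat V_2(0)$ divided by $n$, so that $\Delta_\rho=-R''_\rho$. Gaussian interpolation gives
\begin{equation*}
\partial_rR_r(w)=\E\,(b*b)\big(u_{1x}(w)-u_{2x}(0)\big)\ge0 .
\end{equation*}
By STS its integral over $w$ is $J_r=\E\nu_1\nu_2$, where $\nu=\int dw\,b(u_x(w))$ has mean one. Since $J_r$ increases with $r$, we have $J_r\le I/(1-r)$, where $I=\int R_1$.

Fix $\rho<r<1$. Write $\omega=\sqrt r\,\omega'+\sqrt{1-r}\,\omega''$ with independent noises, and let $\bar\nu$ be the average of $\nu$ over $\omega''$. It has mean one and second moment $J_r$, and $J_\rho=\E\bar\nu_1\bar\nu_2$ at correlation $\rho/r$. The Nelson and H\"older inequalities give $J_\rho\le J_r^{2\rho/(r+\rho)}$. Bounding the Fourier transform $\hat R_\rho$ from below by its linear term, we obtain
\begin{equation}
|\hat b(k)\,\E e^{iku_x}|^2\le\frac{\hat R_\rho(k)}{\rho}\le\Big(\frac{I}{1-r}\Big)^{2\rho/(r+\rho)}.
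\label{rb}
\end{equation}
The left side is at least $c$ for $|k|\le c/\xi_u$, where $\xi_u=1+\E|u_x|$.

To read off an exponent, assume single copy scaling, $\xi_u\sim m^{-\zeta}$ and $I\sim m^{\epsilon-5\zeta}$. Define $\mu$ from the mutual correlator smoothed over one roughness length:
\begin{equation*}
\int dk\,k^2e^{-k^2\xi_u^2}\hat R_\rho(k)\sim m^{\epsilon-2\zeta+\mu}.
\end{equation*}
Letting $m\to0$ and then $r\to1$ in (\ref{rb}) yields
\begin{equation}
\frac{1-\rho}{1+\rho}\,(5\zeta-\epsilon)\le\mu\le5\zeta-\epsilon .
\label{mu}
\end{equation}
So the formula of Ref.~\cite{pld}, with the exact $\zeta$, holds in every $d$ as $\rho\to0$. This use of hypercontractivity follows Ref.~\cite{bks}.

{\it 3- Random field disorder}: We now prove (\ref{main}), with no scaling assumption. By (\ref{flow}) we must show that $p_r(0)$ is of order $1/(\xi\sqrt{1-r})$. The perturbation displaces a shock of size $S$ by about $\delta/(m^2\sqrt S)$. The task is to show that shocks with $S\sim\xi m^{-d}$ dominate, uniformly in $m$.

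In this part $\zeta=\epsilon/3$ and $\theta=(d+2)/3$, so that $m^\epsilon\xi^3=1$. Constants may change from line to line. We use
\begin{equation}
\sum_yG_{xy}(1+m|x-y|)^k\le C_k\,m^{-2},
\label{green}
\end{equation}
which holds because $m^2G_{xy}$ is the law of a random walk at an exponential time of mean $m^{-2}$.

{\it (a) Roughness.} We adapt the multiscale strategy of Refs.~\cite{dehp,dep}, with (\ref{ward2}) in place of their concentration estimates. Let $Z_t=\hat V[ts]-\hat V[0]$. Since $|\Gamma|\le\frac12$, (\ref{ward2}) gives
\begin{equation*}
\partial_t\E Z_t^{2k}\le k(2k-1)\|s\|_1\,\E Z_t^{2k-2},
\end{equation*}
where $\|s\|_1=\sum_y|s_y|$. By induction,
\begin{equation}
\E Z_t^{2k}\le(2k-1)!!\,(t\|s\|_1)^k .
\label{gauss}
\end{equation}

Let $h_\tau=e^{-\tau K}\delta_x$ be the heat kernel. For $L\ge1/m$ it obeys $0\le h_\tau\le C\tau^{-d/2}e^{-m^2\tau/2}$. Choose $s=\int_\tau^{2\tau}h_{\tau'}d\tau'$. Then $Ks=h_\tau-h_{2\tau}$ and
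\begin{equation*}
\|s\|_1\le\tau e^{-m^2\tau},\qquad\langle s,Ks\rangle\le C\tau^{1-d/2}e^{-m^2\tau}.
\end{equation*}
Put $X_\tau(w)=\langle Ks,u(w)-w\rangle$ and $Z_\pm(w)=\hat V[w\pm ts]-\hat V[w]$. Using $u(w)$ as a trial state in the shifted wells,
\begin{equation}
|X_\tau(w)|\le\tfrac t2\langle s,Ks\rangle+t^{-1}\max_\pm|Z_\pm(w)| .
\label{trial}
\end{equation}
Take $t=\tau^{(d-1)/3}$. Then (\ref{gauss}) gives $\|Z_\pm\|_p\le C_p\tau^{\theta/2}e^{-m^2\tau/2}$, and so $\|X_\tau\|_p\le C_p\tau^{\zeta/2}e^{-m^2\tau/2}$. Since $u_x(0)=\sum_{j\in\mathbb Z}X_{2^j}(0)$,
\begin{equation}
\|u_x(0)\|_p\le C_p\,\xi .
\label{rough}
\end{equation}

We need regularity also at shocks, hence uniformly in $w$. Let $m^2\tau\le1$, so that $t\le t_0=m^{2-d}\xi$. One has
\begin{equation*}
Z'_\pm(w)=m^2\sum_y\big(\pm ts_y-u_y[w\pm ts]+u_y[w]\big).
\end{equation*}
By no-passing, all three ground states lie between $u[w-e]$ and $u[w+e]$, where $e=tG(h_\tau+h_{2\tau})$ obeys $0\le e_y\le2tG_{xy}$. For $a\ge a'$ one has $(a-a')^2\le2(a|a|-a'|a'|)$. With STS and (\ref{rough}) this gives
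\begin{equation*}
\E\big(u_y[w+e]-u_y[w-e]\big)^2\le C(\xi e_y+e_y^2).
\end{equation*}
By (\ref{green}) and the Cauchy--Schwarz inequality, $\sum_yG_{xy}^{1/2}\le Cm^{-1-d/2}$. Therefore $\|Z'_\pm\|_2\le C(t+\sqrt{tt_0})\le Ct_0$.

On the interval $|w|\le M\xi$, the supremum of $Z_\pm^{10}$ is at most its mean over the interval plus $10\int|Z_\pm|^9|Z'_\pm|$. Since $\xi t_0=m^{-\theta}$, we get
\begin{equation*}
\E\sup Z_\pm^{10}\le C_M\,\tau^{5\theta}(m^2\tau)^{-\theta/2}.
\end{equation*}
As $\theta\le5\zeta$, (\ref{trial}) gives $\E\sup|X_\tau|\le C_M\,\xi\,(m^2\tau)^{\zeta/4}$. Sum this over $\tau/2,\tau/4,\dots$, and use $1-\sum_yh_\tau(y)\le m^2\tau$:
\begin{equation}
\E\sup_{|w|\le M\xi}\big|u_x(w)-\langle h_\tau,u(w)\rangle\big|\le C_M\,\xi\,(m^2\tau)^{\zeta/4}.
\label{holder}
\end{equation}

{\it (b) Upper bound.} Let $\psi_v(w)=\int_{-\infty}^{u_x(w)}b(v-v')\,dv'$, which lies in $[0,1]$. Split $\omega=\sqrt r\,\omega'+\sqrt{1-r}\,\omega''$ as before, and let $\bar\psi_v$ be the average of $\psi_v$ over $\omega''$. In the derivation of (\ref{flow}) one has $\delta\Phi/\delta\omega_x(v)=\int\chi\,d\psi_v$. Two copies that share $\omega'$ have correlation $r$, so
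\begin{equation*}
\iint\chi(w)\chi(w')p_r(w-w')=\int dv\,\E\Big(\int\chi\,d\bar\psi_v\Big)^2 .
\end{equation*}
Let $\chi$ be a probability density shrinking to a point. Jensen's inequality and STS give
\begin{equation}
p_r(0)\le\int dv\,\E(\partial_w\bar\psi_v)^2 .
\label{pbound}
\end{equation}

The response of $\bar\psi_v$ to lowering $\omega_y(v')$ is
\begin{equation*}
Y_v(y,v')=-(1-r)^{-1/2}\,\E_{\omega''}[\psi_v\,\omega''_y(v')].
\end{equation*}
Norms of $Y_v$ refer to the variables $(y,v')$. No-passing gives $Y_v\ge0$, and Bessel's inequality gives $\|Y_v\|_2\le(1-r)^{-1/2}$. (Such bounds are familiar for monotone functions \cite{bks}.) At $w=0$ we have $\int dv\,(\psi_v-\E\psi_v)=u_x$. With $u=-GV'(u)$ and (\ref{ward}), this gives
\begin{equation}
\int dv\,\E Y_v(y,v')=-\E[u_x\omega_y(v')]=G_{xy}\,\E b(v'-u_y).
\label{meanY}
\end{equation}

Raising $w$ by $dw$ amounts to lowering $\omega$ everywhere by $m^2dw$. Lowering it only in a bounded region, and then enlarging the region, shows that $\partial_w\bar\psi_v\ge m^2\|Y_v\|_1$. Under $\int dv\,\E$ both sides give $1$, by STS and (\ref{meanY}). They are therefore equal.

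Introduce the weight $\kappa=\max\{1,(m|x-y|)^d,|v'|/\xi\}$. The region $\kappa\le\lambda$ has volume at most $C\lambda^2\xi m^{-d}$. So for every $\lambda>0$,
\begin{equation*}
\|Y_v\|_1\le C\lambda(\xi m^{-d})^{1/2}\|Y_v\|_2+\lambda^{-1}\|\kappa Y_v\|_1 .
\end{equation*}
Optimizing gives $\|Y_v\|_1^2\le C(\xi m^{-d})^{1/2}\|Y_v\|_2\|\kappa Y_v\|_1$. By (\ref{meanY}), (\ref{green}) and (\ref{rough}), $\int dv\,\E\|\kappa Y_v\|_1\le Cm^{-2}$. Hence (\ref{pbound}) yields
\begin{equation*}
p_r(0)\le\frac{Cm^2(\xi m^{-d})^{1/2}}{\sqrt{1-r}}=\frac{C}{\xi\sqrt{1-r}} .
\end{equation*}
This is the upper bound in (\ref{main}). In particular $\Delta_1(0)\le C/\xi$.

{\it (c) Large jumps.} Taking $\Psi(Z)=Z$ and a flat well in (\ref{ward2}), and summing over $y$, gives the sum rule
\begin{equation}
\E\,\Gamma\big(u_x(w)-u_x(0)\big)=\int_0^w\Delta_1\le Cw/\xi
\label{sumrule}
\end{equation}
for $w>0$. (For a Brownian potential in $d=0$ it reduces to Groeneboom's formula for the density of shocks \cite{groeneboom}.) For $z\ge0$ we have $\Gamma(z)\ge c\min(z,1)$. So for $\beta\ge1$,
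\begin{equation*}
\E\min\{u_x(w)-u_x(0),2\beta\}\le C\beta w/\xi .
\end{equation*}

This minimum is the length of the set of $v$ such that $u_x(0)\le v<u_x(w)\le v+2\beta$. Up to a null set, the condition reads $0\le W(v)<w\le W(v+2\beta)$. By stationarity the mean length is $\E\min\{w,W(2\beta)-W(0)\}$. Dividing by $w$ and letting $w\to0$,
\begin{equation}
\Prob\big[W(-\beta)\ne W(\beta)\big]\le C\beta/\xi .
\label{jump}
\end{equation}

Let ${\cal G}$ be the event that $W(-\beta)=W(\beta)$ and that the two states of the shock at this threshold satisfy
\begin{equation}
\langle h_\tau,u^+\rangle\ge\beta/2,\qquad\langle h_\tau,u^-\rangle\le-\beta/2 .
\label{good}
\end{equation}
Choose $\beta=c_1\xi$ so that (\ref{jump}) is at most $1/6$. Choose $m_0$ so that $\beta$ exceeds $1$ and the range of $\Db$. By (\ref{rough}), choose $M$ so that $|W(0)|<M\xi$ with probability at least $5/6$. Finally choose $\tau=c_2/m^2$ so that the supremum in (\ref{holder}) is at most $\beta/2$ with probability at least $5/6$. When $W(-\beta)=W(\beta)$ we have $u_x^+\ge\beta$ and $u^-_x\le-\beta$. Hence $\Prob({\cal G})\ge1/2$.

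{\it (d) Lower bound.} Write $W=W(0)$. Suppose that two noises $\omega$ and $\omega+\varphi$, with $\varphi\in L^2$, both belong to ${\cal G}$, with thresholds $W<\tilde W$. Apply (\ref{nopass}) to $u=u^+$ for the first and $\tilde u=u^-$ for the second:
\begin{equation*}
m^2(\tilde W-W)|{\cal D}|\le\int_{\cal D}b*\varphi\le\|\varphi\|_2\,|{\cal D}|^{1/2}.
\end{equation*}
By (\ref{good}), $|{\cal D}|\ge\beta/\max h_\tau\ge c\,\xi m^{-d}$. The roles of the two noises are symmetric, so
\begin{equation*}
|\tilde W-W|\le\ell\,\|\varphi\|_2,\qquad\ell=C\xi .
\end{equation*}

A function that is Lipschitz under $L^2$ shifts on a measurable set of noises extends to almost all noises with the same constant \cite{uz}. Call the extension $W^*$. The Gaussian Poincar\'e inequality gives $\E(W_1^*-W_2^*)^2\le2(1-r)\ell^2$. So $|W_1^*-W_2^*|$ exceeds $a=4\ell\sqrt{1-r}$ with probability at most $1/8$.

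By the Hermite expansion of the indicator of ${\cal G}$, both copies lie in ${\cal G}$ with probability at least $\Prob({\cal G})^2\ge1/4$. In that case $W_1(z)-W_2(0)=W_1^*-W_2^*$ for all $z$ in the support of $\Db$. Thus $p_r$ gives mass at least $1/8$ to $[-a,a]$. Since $p_r$ is largest at zero, $p_r(0)\ge1/(64\,\ell\sqrt{1-r})$. This completes the proof of (\ref{main}).

{\it (e) Short distances.} Ref.~\cite{pld} also predicts a finite ratio $C_{12}(x)/C_{11}(x)$ in real space, where $C_{12}(x)=\E(u_{1x}-u_{10})(u_{2x}-u_{20})$. This needs a qualification. At the scale $1/m$ correlations do persist: $\Delta^{(1)}=p_0(0)\ge c/\xi$, so (\ref{first}) gives $\E u_{1x}u_{2x}\ge c\rho\,\xi^2$. But {\it in $d=2,3$, for fixed $x$ and $\rho<1$,}
\begin{equation}
C_{12}(x)\to0\quad\text{as }m\to0,\ L\ge1/m .
\label{local}
\end{equation}

To see this, put $s=G(\delta_0-\delta_x)$, so that $X=u_x-u_0=\sum_ys_yV'_y(u_y)$. By (\ref{ward}), $\E[\Phi X]=\E\langle\delta\Phi/\delta\omega,\phi\rangle$ with $\phi(y,v)=s_yb(v-u_y)$. Take $\Phi=X^{(j)}$, whose gradient has mean square $j\,\E\Phi^2$. This gives $\E(X^{(j)})^2\le j\,\E\|\phi^{(j-1)}\|_2^2$. Hence, for any $\rho<r<1$,
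\begin{equation*}
C_{12}(x)\le C_{\rho,r}\|s\|_2^2\int dv\,\E\,b(v-u_{1x})\,b(v-u_{2x}),
\end{equation*}
with correlation $r$ on the right.

The probability density $\pi(v)=\E b(v-u_x)$ obeys $\int\pi^2=\Delta^{(1)}\le C/\xi$. By the Nelson and Jensen inequalities, the integral above is at most $C\int\pi^{2/(1+r)}\le C\xi^{-(1-r)/(1+r)}$. Also $\|s\|_2^2\le C|x|^2G_{xx}\le C|x|^2\ln(2/m)$. This proves (\ref{local}). The two interfaces follow each other on the scale $\xi$, but they are rarely close enough to feel the same microscopic disorder.

{\it 4- Chaos boundary layer}: We now prove (\ref{cbl}), for any of the three classes. The mechanism is the droplet one \cite{droplets}. The result is the analogue of the droplet solution of the thermal boundary layer \cite{pld2}.

First, almost surely no $w$ has three ground states. Expand $V$ as $\sum_jg_j\varphi_j$, with independent standard Gaussians $g_j$ and fixed potentials $\varphi_j$. Add $-\langle f,u\rangle+t\varphi_j(u)$ to $H$. The minimum is concave in $(f,t)$, and each ground state supplies a supergradient $(-u,\varphi_j(u))$. Three ground states give noncollinear supergradients for some $j$. Indeed, if the states themselves are collinear, the elastic energy is strictly convex along their line. Then $V$, and so some $\varphi_j$, is not affine on them.

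The points where a concave function has three noncollinear supergradients lie on countably many Lipschitz surfaces of codimension two \cite{zajicek}. Almost every line $w\mapsto(f+m^2w,t)$ avoids them. Shifting $g_j$ by $t$ preserves null events, and STS removes $f$. This proves the claim.

Next, $U$ is monotone in $w$. Hence $w^{-1}\int_0^1[U(w'+w)-U(w')]^2dw'$ tends to the sum of the squared jumps as $w\to0^+$. For $w\le1$ it is bounded by $[U(2)-U(0)]^2$. This gives the known cusp formula \cite{ldw}, with a bound:
\begin{equation}
\Delta_1(0)-\Delta_1(w)=\tfrac{m^4}{2}{\cal S}[S^2]\,|w|+o(w)\le C|w| .
\label{cusp}
\end{equation}
In this part constants may depend on $m$ and $L$.

It remains to study $f_\delta(y)=[\Delta_1(\delta y)-\Delta_\rho(\delta y)]/\delta$. By (\ref{flow}), for a test function $\chi$,
\begin{equation*}
\int f_\delta\chi=\int_0^1\!d\lambda\int dz\,\Db(z)\,\E\,\chi\Big(\frac{W_1(z)-W_2(0)}{\delta}\Big),
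\end{equation*}
where the correlation is $1-\lambda\delta^2$. Thus $V_2=V_1+\sqrt{2\lambda}\,\delta\,\tilde V+O(\delta^2)$. The moments of $W(z)-z$ justify dominated convergence in $z$.

Almost surely $u_x(w)$ does not rest at the height $0$, so $W_2(0)\to W_1(0)$. If $W_1(z)\ne W_1(0)$, the integrand therefore tends to zero. Otherwise one shock crosses both heights, and almost surely $u^-_x<0<u^+_x$. The threshold is the value of $w$ at which the minima of $H$ over $u_x\ge0$ and over $u_x\le0$ coincide. In copy 1 these are attained only at $u^+$ and $u^-$, so first order perturbation theory applies:
\begin{equation*}
\frac{W_2(0)-W_1(0)}{\delta}\to\frac{\sqrt{2\lambda}}{m^2S}\sum_y\big[\tilde V_y(u^+_y)-\tilde V_y(u^-_y)\big].
\end{equation*}
Given $V_1$, the limit is Gaussian with variance $\lambda a^2$, where now $a=\sqrt{2A}/(m^2S)$.

By stationarity, averaging over the shock that crosses the height $0$ is the same as summing over shocks in $[0,1]$ and integrating over the heights $v$ that they cross. The condition that $v+z$ is also crossed, weighted by $\Db(z)$ and averaged over $x$, produces the factor $A/n$. Hence
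\begin{equation*}
\int f_\delta\chi\to\int_0^1d\lambda\;{\cal S}\big[A\,\E_g\,\chi(\sqrt\lambda\,ag)\big].
\end{equation*}
The density of $\sqrt\lambda\,ag$ at $y$ is $a^{-2}\partial_\lambda\E_g|y+\sqrt\lambda\,ag|$. So, weakly,
\begin{equation}
f_\delta(y)\to\tfrac{m^4}{2}\,{\cal S}\big[S^2(\E_g|y+ag|-|y|)\big].
\label{weak}
\end{equation}

Both $\Delta_\rho$ and $\Delta_1-\Delta_\rho$ are positive definite. So (\ref{cusp}) gives $0\le f_\delta(0)-f_\delta(y)\le C|y|$. With (\ref{weak}) this bounds $f_\delta(0)$. Positive definiteness then makes the $f_\delta$ equicontinuous, and (\ref{weak}) holds pointwise. Adding (\ref{cusp}) proves (\ref{cbl}).

At $y=0$ we obtain the parameter $\hat T=\Delta_1(0)-\Delta_\rho(0)$ of Ref.~\cite{pld}:
\begin{equation}
\hat T=\frac{m^2}{\sqrt\pi}\,{\cal S}\big[S\sqrt A\,\big]\,\delta+o(\delta).
\label{That}
\end{equation}

We close with two evaluations of these formulas. They use scaling or FRG input and are not theorems. For RB disorder, $A$ counts the sites that move by more than the range of the potential. Compact shocks have $A\sim m^{-d}$, and (\ref{That}) then gives $1-F\sim\delta\,m^{-(d/2-\theta)}$ with $\theta=d-2+2\zeta$, the droplet exponent. In the periodic case, sites that move by whole periods do not contribute to $A$. This leaves room for the smaller exponent found in Ref.~\cite{duemmer}.

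For RF disorder $A\simeq S$. As $\epsilon\to0$, the size biased law of $S$ is that of $2S_mg'^2$, with $g'$ standard Gaussian and $S_m=|\Delta_1'(0^+)|/m^4$ \cite{ldw}. Then (\ref{cbl}) becomes
\begin{equation*}
\Delta_1(0)-\Delta_\rho(w)\simeq\frac2\pi|\Delta_1'(0^+)|\Big(w_0+w\arctan\frac w{w_0}\Big),
\end{equation*}
with $w_0=\delta\,|\Delta_1'(0^+)|^{-1/2}$, in place of the one loop hyperbola. The one loop shape of $\Delta_1$ \cite{mlw} then gives $1-F\simeq0.79\,\delta$. Here $\delta\to0$ is taken before $\epsilon\to0$, whereas the loop expansion takes these limits in the opposite order.

In summary, random field interfaces in $d=1,2,3$ keep finite mutual correlations at the largest scale, and $1-F$ is of order $\delta$ uniformly in the cutoff. The one loop singularity does not hold in these dimensions. The boundary layer is the cusp of each shock, smeared by a Gaussian displacement of that shock. We have not proved that $F$ converges to a universal function as $m\to0$, nor that (\ref{cbl}) is uniform in $m$. For random bonds, (\ref{mu}) leaves a gap at finite $\rho$. Equation (\ref{That}) has no free parameter and could be tested on the shocks of a single copy.

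\end{document}
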